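\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{\scshape A Cantor--Bernstein theorem for $\Psi$-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erde, Gollin, Jo\'o, Knappe and Pitz showed that a family of finitary and cofinitary matroids with a base packing and a base covering also has a base partitioning. They asked whether this holds for $\Psi$-matroids, the cycle matroids of locally finite graphs in which circuits may pass through a prescribed set $\Psi$ of ends. We prove that it does, for families of any size and for all sets $\Psi$ that define a matroid.

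The proof constructs a linear order for which the greedy algorithm succeeds in a whole family of minors at once. It also applies to tame matroids with countably many circuits, and to tame matroids whose 3-connected torsos are finitary or cofinitary.
\end{abstract}

\section{Introduction}

Let $\Mcal=(M_i\mid i\in K)$ be a family of matroids on a common ground set $E$, and choose a base $B_i$ of each $M_i$. These bases form a \emph{base packing} if they are disjoint, a \emph{base covering} if their union is $E$, and a \emph{base partitioning} if both are true. If $E$ is finite and $\Mcal$ has both a packing and a covering, then counting shows that every packing is a partitioning.

For infinite $E$ there is nothing to count, and it is not clear that a partitioning exists at all. Erde, Gollin, Jo\'o, Knappe and Pitz found one when all the $M_i$ are the finite cycle matroid of a connected graph \cite{EGJKP:trees}, and later whenever each $M_i$ is finitary or cofinitary \cite{EGJKP}. Jo\'o \cite{Joo} proved a related theorem about common independent sets of two matroids, again built from finitary and cofinitary ones. Some hypothesis is needed, since it is consistent with ZFC that the statement fails for arbitrary matroids \cite{EGJKP}.

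A matroid is \emph{tame} if no circuit has infinite intersection with a cocircuit. Question 1.6 of \cite{EGJKP} asks whether the partition theorem holds for tame matroids and, if not, whether it holds for $\Psi$-matroids. The latter were introduced by Bowler and Carmesin \cite{BC:det}, following work of Diestel and Pott \cite{DP}. They are precisely the tame matroids on the edge set of a locally finite graph in which the finite cycles are circuits and the finite bonds are cocircuits \cite{BC:ubi}. Our main result answers the question about $\Psi$-matroids.

\begin{thm}\label{main}
Let $\Mcal$ be a family of matroids on a common ground set, each of which is a direct sum of $\Psi$-matroids, finitary matroids and cofinitary matroids. If $\Mcal$ has a base packing and a base covering, then it has a base partitioning.
\end{thm}

We deduce this from a statement about two matroids. For two partition matroids on the edges of a bipartite graph, that statement is the classical Cantor--Bernstein theorem.

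\begin{thm}\label{two}
Let $M$ and $N$ be matroids on the same ground set, each a direct sum as in Theorem~\ref{main}. Let $S$ be spanning in $M$ and independent in $N$, and let $T$ be spanning in $N$ and independent in $M$. Then $M$ and $N$ have a common base $B$ with $S\cap T\se B\se S\cup T$.
\end{thm}

The matroids in these theorems may come from unrelated graphs, and the sets of ends need not be Borel. Much less is known about the related Packing/Covering Conjecture \cite{BC:PC}. It has been proved for pairs of $\Psi$-matroids with Borel sets of ends and a common decomposition along 2-separations into finite parts \cite{BC:inter}, and it is false for general matroids \cite{OpenAI}.

The difficulty with $\Psi$-matroids is in taking limits. Independence passes to increasing unions in a finitary matroid, and spanning passes to decreasing intersections in a cofinitary one, but in a $\Psi$-matroid both can fail. Our proof shares one ingredient with the excluded minors method of Bowler and Carmesin \cite{BC:exmin}. In a tame matroid, finitely many circuits and cocircuits interact only within a finite piece. Both proofs assemble a global object, whose correctness is then tested against circuits and cocircuits, in minors formed by both contraction and deletion. In \cite{BC:exmin} that object is a representation. Here it is a linear order of the ground set, in which the circuits of suitable minors have greatest elements and their cocircuits have least elements. The two requirements pull in opposite directions, and we meet them at alternate levels of a tree-decomposition.

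Given such an order, the greedy algorithm finds bases, and a fixed point argument finishes the proof. This last step is not new: it is Fleiner's approach to stable matchings and matroid kernels \cite{Fleiner}, which goes back to the fixed point proof of the Cantor--Bernstein theorem. The greedy algorithm for finitary and cofinitary matroids was studied by Klee \cite{Klee}. We do not settle the other half of the question from \cite{EGJKP}, concerning all tame matroids.

Section 2 contains preliminaries. In Section 3 we reduce the problem to finding linear orders, and find them in some simple cases, which already give the theorem of \cite{EGJKP}. In Section 4 we carry out the main construction. In Section 5 we apply it to $\Psi$-matroids and to 2-sums, and state what remains open.

\section{Preliminaries}

\subsection{Basics}

We follow \cite{axioms} for matroids and \cite{Diestel} for graphs, and we work in ZFC. Throughout, $M$ is a matroid with ground set $E$ and closure operator $\cl$. A \emph{cobase} is a base of $M^*$. A set is spanning if and only if it meets every cocircuit. The following facts can be found in \cite[Section 2]{BC:exmin}, up to duality.

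\begin{lem}\label{basic}
\begin{enumerate}
\item A circuit and a cocircuit never have exactly one element in common.
\item If $e$ and $f$ are distinct elements of a cocircuit $b$, then some circuit meets $b$ in exactly $\{e,f\}$.
\item Every circuit of a minor of $M$ is included in a circuit of $M$, and likewise for cocircuits.
\item Let $B$ be a base, $e\notin B$ and $f\in B$. Then $f$ is in the fundamental circuit of $e$ if and only if $e$ is in the fundamental cocircuit of $f$.
\end{enumerate}
\end{lem}

\begin{lem}\label{skew}
Let $I_1$ and $I_2$ be disjoint sets whose union is independent. If $C_1\se\cl(I_1)$ and $C_2\se\cl(I_2)$ are independent, then so is $C_1\cup C_2$.
\end{lem}

\begin{proof}
Let $j\in I_2$. The closure of $(I_1\cup I_2)-j$ includes $C_1\cup(I_2-j)$ and does not contain $j$. So $j\notin C_1$, and no circuit included in $C_1\cup I_2$ contains $j$. As $C_1$ is independent, it follows that $C_1$ and $I_2$ are disjoint and have independent union. Repeating the argument for these two sets, we may replace $I_2$ by $C_2$.
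\end{proof}

\subsection{Finite connectivity}

Let $X\se E$, let $B_1$ be a base of $M|X$ and let $B_2$ be a base of $M\sm X$. The \emph{connectivity} $\kappa(X)$ is the least number of elements whose removal from $B_1\cup B_2$ leaves an independent set, or $\infty$ if no finite number suffices. Bruhn and Wollan \cite{BW} showed that $\kappa(X)$ does not depend on $B_1$ and $B_2$, and that it is the same in $M$ and $M^*$. They also showed that if $\kappa(X)$ is finite, then every base of $M$ included in $B_1\cup B_2$ misses exactly $\kappa(X)$ elements of that set.

\begin{lem}\label{conn}
Let $B$ be a base of $M$ and let $\kappa(X)$ be finite.
\begin{enumerate}
\item There is a finite union $U$ of circuits with $E\sm X\se\cl((B\sm X)\cup(B\cap U))$.
\item There is a finite union $W$ of cocircuits with $X\sm W\se\cl(B\cap X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $B\cap X$ to a base $B_1$ of $M|X$, and $B\sm X$ to a base $B_2$ of $M\sm X$. The sets $J_1=B_1\sm B$ and $J_2=B_2\sm B$ are finite.

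For (1), let $U$ be the union of the fundamental circuits of the elements of $J_2$ with respect to $B$. Then $(B\sm X)\cup(B\cap U)$ spans $B_2$, and hence $E\sm X$.

For (2), take for each $j\in J_1$ the fundamental cocircuit of $j$ with respect to $B_1$ in $M|X$, and extend it to a cocircuit of $M$. Let $W$ be the union of these cocircuits, and let $x\in X\sm W$. If $x\in B_1$ then $x\in B\cap X$. Otherwise the fundamental circuit of $x$ with respect to $B_1$ avoids $J_1$ by Lemma~\ref{basic}(4), so $x\in\cl(B\cap X)$.
\end{proof}

\subsection{$\Psi$-matroids}

Let $G$ be a connected locally finite graph, let $|G|$ be its Freudenthal compactification, and let $\Psi$ be a set of ends of $G$. A \emph{$\Psi$-circuit} is the edge set of a circle in $|G|$ all of whose ends lie in $\Psi$. A matroid on $E(G)$ is the \emph{$\Psi$-matroid} of $G$ if its circuits are the $\Psi$-circuits, and its cocircuits are the minimal nonempty cuts with no end of $\Psi$ in their closure. Its bases are called \emph{$\Psi$-trees}.

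This matroid exists whenever $\Psi$ is Borel, but not for every $\Psi$ \cite{BC:det}. The empty set gives the finite cycle matroid, and the set of all ends gives the topological cycle matroid. Disconnected graphs give direct sums of $\Psi$-matroids, so they are covered by Theorem~\ref{main}.

\section{Greedy bases}

\begin{dfn}\label{orderable}
A matroid $M$ is \emph{orderable} if for every base $B$ and every cobase $B^*$ there is a linear order of $E$ such that:
\begin{itemize}
\item[(O1)] for each $A\se B$, every circuit of $M/A$ has a greatest element;
\item[(O2)] for each $D\se B^*$, every cocircuit of $M\sm D$ has a least element.
\end{itemize}
\end{dfn}

Here $B^*$ need not be the complement of $B$. Any direct sum of orderable matroids is orderable: order each summand, and place the summands one after another in any order.

\begin{lem}\label{greedy}
Let $M$ be orderable, let $S$ be spanning and let $T$ be independent. Then there is an inclusion-reversing map $g$ from the subsets of $T\sm S$ to the subsets of $S\sm T$ such that $(S\cap T)\cup A\cup g(A)$ is a base of $M$ for every $A\se T\sm S$.
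\end{lem}

\begin{proof}
Choose a base $B\supseteq T$, a cobase $B^*\supseteq E\sm S$, and an order as in Definition~\ref{orderable}. For $A\se T\sm S$ let $A'=(S\cap T)\cup A$ and
\[
g(A)=\bigl\{e\in S\sm T \;\big|\; e\notin\cl(A'\cup\{f\in S\sm T\mid f<e\})\bigr\}.
\]
This map reverses inclusion. Let $D=E\sm(S\cup A)$, and let $M'=M/A'\sm D$, whose ground set is $S\sm T$. Then $g(A)$ consists of the elements of $M'$ that are not spanned in $M'$ by smaller ones.

Each circuit of $M'$ is a circuit of $M/A'$, and $A'\se B$. So it has a greatest element, and this element is not in $g(A)$. Thus $g(A)$ is independent in $M'$.

Each cocircuit $b$ of $M'$ is a cocircuit of $M\sm D$, and $D\se B^*$. So it has a least element $e$. If $e$ were not in $g(A)$, then $e$ would be the greatest element of some circuit of $M'$. This circuit would meet $b$ only in $e$, contradicting Lemma~\ref{basic}(1). Thus $g(A)$ meets every cocircuit of $M'$, and so it is a base of $M'$.

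As $A'$ is independent, $A'\cup g(A)$ is independent in $M$. It spans $S$, so it is a base of $M$.
\end{proof}

\begin{thm}\label{twoord}
Let $M$ and $N$ be orderable matroids on the same ground set. Let $S$ be spanning in $M$ and independent in $N$, and let $T$ be spanning in $N$ and independent in $M$. Then $M$ and $N$ have a common base $B$ with $S\cap T\se B\se S\cup T$.
\end{thm}

\begin{proof}
Let $g_M$ be the map given by Lemma~\ref{greedy} for $M$. Let $g_N$ be the map given for $N$, with the roles of $S$ and $T$ exchanged. The composite $g_M\circ g_N$ is an inclusion-preserving map from the power set of $S\sm T$ to itself. By the Knaster--Tarski theorem \cite{Tarski} it has a fixed point $R$. Let $A=g_N(R)$, so that $R=g_M(A)$. Then $(S\cap T)\cup A\cup R$ is a base of both matroids.
\end{proof}

The orders that we need will be built from orders of the following kind.

\begin{dfn}
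Let $\Pcal$ be a family of disjoint subsets of $E$. A linear order of $\Pcal$ is \emph{tame} if:
\begin{itemize}
\item no circuit meets every member of an infinite increasing sequence in $\Pcal$;
\item no cocircuit meets every member of an infinite decreasing sequence in $\Pcal$.
\end{itemize}
A \emph{tame order of $E$} is a tame order of the family of all singletons.
\end{dfn}

An order is tame for $M$ if and only if its reverse is tame for $M^*$. Every infinite linear order includes an infinite monotone sequence. So in a tamely ordered family, \emph{only finitely many members meet both a given circuit and a given cocircuit.}

\begin{prop}\label{simple}
Finitary matroids and cofinitary matroids are orderable. So are tame matroids with only countably many circuits, or only countably many cocircuits.
\end{prop}

\begin{proof}
By Lemma~\ref{basic}(3), a tame order of $E$ satisfies (O1) and (O2) for all $B$ and $B^*$. So it suffices to find one, and by duality there are two cases.

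If $M$ is finitary, then any well-order of $E$ is tame. Now let $M$ be tame with circuits $o_1,o_2,\ldots$. Let $Z_0$ be the set of coloops and let $Z_n=o_n\sm(o_1\cup\dots\cup o_{n-1})$. Give each $Z_n$ a reverse well-order, and put $Z_0<Z_1<Z_2<\cdots$. A circuit meets only finitely many of the $Z_n$, so it has no infinite increasing sequence. A cocircuit has finite intersection with each $Z_n$, so it has no infinite decreasing sequence.
\end{proof}

\begin{thm}\label{partord}
If a family of orderable matroids on a common ground set has a base packing and a base covering, then it has a base partitioning.
\end{thm}

\begin{proof}
Let the family be $(M_i\mid i\in K)$, with ground set $E$. We may assume that $K$ is nonempty. Let $M$ be the direct sum of the $M_i$, taken on the set $E\times K$. Let $N$ be the matroid on $E\times K$ whose bases are the sets containing exactly one element of $\{e\}\times K$ for each $e\in E$. Then $M$ is orderable, and so is $N$, as it is finitary.

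A base packing $(P_i\mid i\in K)$ gives a set $S=\bigcup_i P_i\times\{i\}$ that is a base of $M$ and independent in $N$. Given a base covering $(C_i\mid i\in K)$, choose for each $e$ an index $i(e)$ with $e\in C_{i(e)}$. Then $T=\{(e,i(e))\mid e\in E\}$ is a base of $N$ and independent in $M$. By Theorem~\ref{twoord} there is a common base $B$ of $M$ and $N$. The sets $\{e\mid (e,i)\in B\}$ form a base partitioning.
\end{proof}

Together with Proposition~\ref{simple}, this recovers the partition theorem of \cite{EGJKP}.

\section{Tree-tame matroids}

In this section we prove orderability for matroids that have tame orders only locally, at the nodes of a tree. The resulting order will depend on $B$ and $B^*$.

A \emph{decomposition} of $M$ consists of a rooted tree $\Tcal$ and a partition $(P_t\mid t\in V(\Tcal))$ of $E$, in which empty parts are allowed. We write $\leq$ for the tree-order, in which the root is least, and we let $E_t=\bigcup_{u\geq t}P_u$. The \emph{star} $\Scal_t$ is the partition of $E_t$ into the singletons $\{e\}$ with $e\in P_t$ and the sets $E_u$ with $u$ a child of $t$. Here and below, empty members of partitions are ignored.

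\begin{dfn}
A matroid is \emph{tree-tame} if it has a decomposition such that:
\begin{itemize}
\item[(T1)] $\kappa(E_t)$ is finite for every node $t$;
\item[(T2)] every star $\Scal_t$ has a tame order;
\item[(T3)] there is no ray $t_0<t_1<\cdots$ in $\Tcal$ for which some circuit and some cocircuit both meet every $E_{t_n}$.
\end{itemize}
\end{dfn}

These conditions hold for $M$ if and only if they hold for $M^*$. For the rest of this section we fix a tree-tame matroid $M$, a decomposition as above, and tame orders of its stars.

We begin with a compactness argument, which loosely resembles the construction of a finite minor in \cite[Section 4]{BC:exmin}.

\begin{lem}\label{finite}
Let $U$ be a finite union of circuits and let $b$ be a cocircuit. Then there are only finitely many nodes $t$ such that $E_t$ meets both $U$ and $b$.
\end{lem}

\begin{proof}
It suffices to consider a single circuit $U$. The nodes in question are closed downwards, so they form a subtree of $\Tcal$. As each star is tamely ordered, every node has only finitely many children in this subtree. By (T3) the subtree has no ray. So it is finite, by K\"onig's Infinity Lemma.
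\end{proof}

Combined with (T2), this shows that tree-tame matroids are tame. We need two ways of making new tame orders from old ones.

\begin{lem}\label{ops}
Let $\Pcal$ be a tamely ordered family.
\begin{enumerate}
\item If $\Pcal$ is split into two subfamilies, and one is placed before the other with each keeping its order, then the new order is tame.
\item If some members of $\Pcal$ are replaced by tamely ordered partitions of themselves, then the lexicographic order of the new family is tame.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), any infinite monotone sequence has a tail in one of the subfamilies. For (2), suppose that a circuit meets every member of an infinite increasing sequence in the new family. The members of $\Pcal$ including these sets form a weakly increasing sequence, which must be eventually constant. This contradicts the tameness of one of the inserted orders. Cocircuits are handled in the same way.
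\end{proof}

Let $u$ be a node. A \emph{$u$-partition} is a partition of $E_u$ whose members are of two kinds: singletons, called its \emph{points}, and sets $E_v$ for specified nodes $v>u$, called its \emph{branches}.

\begin{lem}\label{cut}
Let $u$ be a node, and let $U$ be a finite union of circuits or a finite union of cocircuits. Then there is a tamely ordered $u$-partition whose branches avoid $U$.
\end{lem}

\begin{proof}
By duality we may assume that $U$ is a finite union of circuits. Let $L$ consist of $u$ and all nodes $t>u$ for which $E_t$ meets $U$. This is a subtree with root $u$. For $t\in L$, let $\Qcal_t$ be obtained from $\Scal_t$ by omitting the sets $E_w$ for the children $w$ of $t$ that lie in $L$. The union $\Qcal$ of the $\Qcal_t$ is a $u$-partition whose branches avoid $U$.

Give $L$ any reverse well-order, and order $\Qcal$ lexicographically, using the order of $\Scal_t$ within each $\Qcal_t$. Any infinite increasing sequence in $\Qcal$ has a tail in a single $\Qcal_t$, so no circuit meets all of its members. By Lemma~\ref{finite}, a cocircuit meets members of only finitely many $\Qcal_t$. So an infinite decreasing sequence of members met by a cocircuit would also have a tail in a single $\Qcal_t$, which is impossible.
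\end{proof}

A set \emph{crosses} $X$ if it meets both $X$ and $E\sm X$. The next lemma is the key step. It provides a single set of points that catches the crossing circuits of all the minors in (O1).

\begin{lem}\label{catch}
Let $B$ be a base and let $u$ be a node. There is a tamely ordered $u$-partition $\Pcal$ such that, for each $A\se B$, every circuit of $M/A$ that crosses $E_u$ meets a point of $\Pcal$.
\end{lem}

\begin{proof}
Let $U$ be given by Lemma~\ref{conn}(1) for $X=E_u$. Let $B_1=(B\cap E_u)\sm U$ and $B_2=B\sm B_1$. Then
\[
E\sm E_u\se\cl(B_2).
\]
By Lemma~\ref{cut} there is a tamely ordered $u$-partition $\Qcal$ whose branches avoid $U$. So $B\cap E_w\se B_1$ for each branch $E_w$ of $\Qcal$.

For each such branch, Lemma~\ref{conn}(2) gives a finite union $W_w$ of cocircuits with $E_w\sm W_w\se\cl(B\cap E_w)$. Use Lemma~\ref{cut} again to replace $E_w$ by a tamely ordered $w$-partition whose branches avoid $W_w$. By Lemma~\ref{ops}(2), doing this for all branches of $\Qcal$ gives a tamely ordered $u$-partition $\Pcal$. Every branch of $\Pcal$ is included in $\cl(B_1)$.

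Now let $A\se B$, and suppose for a contradiction that a circuit $c$ of $M/A$ crosses $E_u$ but meets no point of $\Pcal$. Let $c_1=c\cap E_u$ and $c_2=c\sm E_u$. These are proper subsets of $c$, so they are independent in $M/A$. For $i=1,2$ we have $c_i\se\cl(B_i)$, so $B_i\sm A$ spans $c_i$ in $M/A$. The sets $B_1\sm A$ and $B_2\sm A$ partition a base of $M/A$. By Lemma~\ref{skew} the set $c=c_1\cup c_2$ is independent in $M/A$, a contradiction.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{treetame}
Every tree-tame matroid is orderable.
\end{thm}

\begin{proof}
Let $B$ be a base and $B^*$ a cobase. We recursively define sets $L_n$ of nodes, and a tamely ordered $u$-partition $\Pcal_u$ for each $u\in L_n$. Let $L_0$ consist of the root. For $u\in L_n$ we proceed as follows.
\begin{itemize}
\item If $n$ is even, let $\Pcal_u$ be given by Lemma~\ref{catch} for $M$ and $B$. Reorder it so that all the points come \emph{after} all the branches.
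\item If $n$ is odd, let $\Pcal_u$ be given by Lemma~\ref{catch} for $M^*$ and $B^*$, and reverse its order to make it tame for $M$. Reorder it so that all the points come \emph{before} all the branches.
\end{itemize}
In both cases we reorder as in Lemma~\ref{ops}(1), so the order remains tame. Let $L_{n+1}$ be the set of nodes that specify the branches of the $\Pcal_u$ with $u\in L_n$.

For each $n$ the sets $E_u$ with $u\in L_n$ are disjoint. The nodes in $L_n$ have height at least $n$, so
\begin{equation}\label{leave}
\text{each $e\in E$ lies in $\bigcup_{u\in L_n}E_u$ for only finitely many $n$.}
\end{equation}
Given distinct $e,f\in E$, take the largest $n$ for which some $u\in L_n$ has $e,f\in E_u$. Then $e$ and $f$ lie in different members of $\Pcal_u$, and we order them as these members are ordered. This lexicographic rule defines a linear order of $E$.

To prove (O1), let $A\se B$, and suppose that a circuit $c$ of $M/A$ has no greatest element. We construct nodes $u_n\in L_n$ such that $c\cap E_{u_n}$ is a nonempty final segment of $c$, and the last member of $\Pcal_{u_n}$ that meets $c$ is the branch $E_{u_{n+1}}$. Let $u_0$ be the root, and suppose that $u_n$ has been chosen. Since $c$ is included in a circuit of $M$ and $\Pcal_{u_n}$ is tamely ordered, there is a last member $Q$ of $\Pcal_{u_n}$ that meets $c$. Then $c\cap Q$ is a nonempty final segment of $c$. As $c$ has no greatest element, $Q$ is not a point. So it is a branch, and we let $u_{n+1}$ be its node.

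Fix $e\in c$. By \eqref{leave} there is an even $n$ with $e\notin E_{u_n}$. Then $c$ crosses $E_{u_n}$, so it meets a point of $\Pcal_{u_n}$. But this point comes after the branch $E_{u_{n+1}}$, a contradiction.

To prove (O2), let $D\se B^*$, and suppose that a cocircuit $c$ of $M\sm D$ has no least element. Since $c$ is included in a cocircuit of $M$, we may argue as before with initial segments. We obtain nodes $u_n\in L_n$ such that the first member of $\Pcal_{u_n}$ that meets $c$ is the branch $E_{u_{n+1}}$. By \eqref{leave} there is an odd $n$ such that $c$ crosses $E_{u_n}$. As $c$ is a circuit of $M^*/D$, it meets a point of $\Pcal_{u_n}$. But this point comes before the branch $E_{u_{n+1}}$, again a contradiction.
\end{proof}

\section{Applications}

\subsection{Cycle matroids of locally finite graphs}

\begin{prop}\label{psi}
Every $\Psi$-matroid is tree-tame.
\end{prop}

\begin{proof}
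Let $M$ be the $\Psi$-matroid of a connected locally finite graph $G$. Fix a vertex $r$, and let $V_n$ be the finite set of vertices at distance less than $n$ from $r$. The nodes of $\Tcal$ are the pairs $(n,C)$, where $C$ is a component of $G-V_n$. The root is $(0,G)$, and the children of $(n,C)$ are the nodes $(n+1,C')$ with $C'\se C$. For $t=(n,C)$, let $P_t$ be the set of edges of $C$ that are incident with $V_{n+1}$. These sets partition $E(G)$, and $E_t=E(C)$.

Each $P_t$ is finite and each node has finitely many children. So the stars are finite, and (T2) holds.

For (T1), let $t=(n,C)$ and let $F$ be the set of edges between $C$ and $V_n$. This is a finite cut. A circle in $|G|$ that meets both sides of a finite cut contains one of its edges, by the jumping arc lemma \cite[Chapter 8]{Diestel}. So every circuit crossing $E_t$ meets $F$. If $B_1$ and $B_2$ are bases of $M|E_t$ and $M\sm E_t$, it follows that $(B_1\cup B_2)\sm F$ is independent. Thus $\kappa(E_t)\leq|F|$.

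For (T3), consider a ray of $\Tcal$, with nodes $(n,C_n)$. There is an end $\omega$ of $G$ that lives in every $C_n$, and the $C_n$ determine a neighbourhood basis at $\omega$. Any set that meets every $E(C_n)$ therefore has $\omega$ in its closure. If a circuit does this then $\omega\in\Psi$, and if a cocircuit does then $\omega\notin\Psi$. So they cannot both do so.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{two}]
By Proposition~\ref{psi} and Theorem~\ref{treetame}, $\Psi$-matroids are orderable. By Proposition~\ref{simple}, so are finitary and cofinitary matroids, and hence so are all direct sums of matroids of these three kinds. Now apply Theorems \ref{partord} and \ref{twoord}.
\end{proof}

For a single graph we obtain the following.

\begin{cor}
Let $G$ be a connected locally finite graph, and let $(\Psi_i\mid i\in K)$ be a family of Borel sets of ends of $G$. Suppose that $G$ has edge-disjoint $\Psi_i$-trees, one for each $i\in K$, and that $E(G)$ can be covered by $\Psi_i$-trees, one for each $i\in K$. Then $E(G)$ can be partitioned into $\Psi_i$-trees, one for each $i\in K$.\qed
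\end{cor}

\subsection{Decompositions along 2-separations}

If all the separations of a decomposition are 2-separations, then (T3) follows from tameness alone. We use the following results of Aigner-Horev, Diestel and Postle \cite{ADP}.

Every connected matroid $M$ with at least three elements has a canonical decomposition in which $(E_t,E\sm E_t)$ is a 2-separation for each node $t$ other than the root. In particular $\kappa(E_t)\leq 1$. Each node $t$ has a \emph{torso}, which is 3-connected, a circuit or a cocircuit. The ground set of the torso consists of $P_t$ and one virtual element for each edge of $\Tcal$ at $t$. A circuit of $M$ that does not lie wholly beyond one of these edges induces a circuit of the torso. This consists of its elements in $P_t$ and the virtual elements of the edges beyond which it has elements. The torsos of $M^*$ are the duals of those of $M$. Finally, if two circuits $o$ and $o'$ both cross a side $X$ of a 2-separation, then $(o\cap X)\cup(o'\sm X)$ is a circuit.

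\begin{prop}\label{twosum}
Let $M$ be a connected tame matroid, each of whose torsos is finitary or cofinitary. Then $M$ is tree-tame.
\end{prop}

\begin{proof}
The canonical decomposition satisfies (T1). If the torso at $t$ is finitary, then each circuit of $M$ meets only finitely many members of $\Scal_t$, so any well-order of $\Scal_t$ is tame. If the torso is cofinitary, we use a reverse well-order. This gives (T2).

Suppose that a circuit $o$ and a cocircuit $b$ both cross a side $X$ of a 2-separation. Pick $e\in b\cap X$ and $f\in b\sm X$. By Lemma~\ref{basic}(2) there is a circuit $o'$ with $o'\cap b=\{e,f\}$. Then $(o\cap X)\cup(o'\sm X)$ is a circuit, and it meets $b$ in $(o\cap b\cap X)+f$. By Lemma~\ref{basic}(1), the set $o\cap b$ meets $X$.

Now suppose that $o$ and $b$ both meet every $E_{t_n}$, for some ray $t_0<t_1<\cdots$. The $E_{t_n}$ decrease and have empty intersection, so $o$ and $b$ cross $E_{t_n}$ for all large $n$. Hence $o\cap b$ meets every $E_{t_n}$, and so it is infinite. This contradicts the tameness of $M$, and proves (T3).
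\end{proof}

Circuits and cocircuits are cofinitary and finitary respectively, so the hypothesis concerns only the 3-connected torsos.

\begin{cor}
Theorems \ref{main} and \ref{two} remain true if the summands may also be tame matroids with countably many circuits, tame matroids with countably many cocircuits, or connected tame matroids whose 3-connected torsos are each finitary or cofinitary.
\end{cor}

\begin{proof}
All these matroids are orderable, by Propositions \ref{simple} and \ref{twosum} and Theorem~\ref{treetame}. So Theorems \ref{partord} and \ref{twoord} apply.
\end{proof}

\subsection{General tame matroids}

Our construction depends on separations of finite connectivity, through Lemma~\ref{conn}, and on condition (T3). We do not know how to do without these, and the first half of the question from \cite{EGJKP} remains open.

\begin{oque}
Does every family of tame matroids with a base packing and a base covering have a base partitioning?
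\end{oque}

By the proofs of Theorems \ref{twoord} and \ref{partord}, it would suffice to prove the conclusion of Lemma~\ref{greedy} for all tame matroids.

\end{document}
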